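# The fence theorem by point reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumas and Wolf conjectured, and Erxiao Wang proved, that the Pick differential of a convex projective polygon with at least five vertices has no zero in any closed triangle spanned by three consecutive vertices. We give a short proof by comparing the polygon with its own reflection through a Pick zero. The two Monge–Ampère potentials differ by a function vanishing to order at least five, which forces the two boundaries to meet at least ten times. If the zero lay in one of the triangles, they could meet at most eight times.

## 1. Introduction

A properly convex domain in $\mathbb{RP}^2$ carries a canonical hyperbolic affine sphere, and hence a holomorphic cubic differential, the *Pick differential*. Its zeros are the *Pick zeros*.

Let $P$ be an open convex polygon with extreme vertices $v_1,\dots,v_n$ in cyclic order. Let $T_i$ be the closed triangle $v_{i-1}v_iv_{i+1}$ in $\overline P$. The *fence* is what remains of $\overline P$ after cutting off each vertex $v_i$ along the diagonal $v_{i-1}v_{i+1}$. Its interior is $P\setminus\bigcup_iT_i$.

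**Theorem 1 (Fence theorem).** *If $n\ge5$, every Pick zero of $P$ lies in the interior of the fence. That is, no $T_i$ contains a Pick zero.*

### Previous results

Dumas and Wolf [DW] showed that an $n$-gon has $n-3$ Pick zeros, counted with multiplicity. They constructed curved barriers that keep the zeros away from the boundary, and they conjectured the fence theorem [DW, Conjecture 9.2].

The only earlier proof I know is Wang's [W, Theorem 1.1]. It has five stages:

1. Use conormal duality to show that the polar of a normalized domain is normalized, and to find the size of the normalized square.
2. Compare the domain with that square by a nodal-domain argument.
3. Rotate the square to obtain an inner disk of radius $2^{-1/4}$.
4. Apply this to the polar domain to obtain an outer disk of radius $2^{1/4}$.
5. Use the two disks to bound the angle subtended by each edge, and deduce the theorem.

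### What is new

The new idea is to compare $P$ with its own point reflection $-P$. If $u$ is the potential of $P$ in a suitable chart centered at a Pick zero, then $u(x)-u(-x)$ has no Taylor terms of degree at most three. Being odd, it has none of degree four either. With this extra order, a single count of intersections proves Theorem 1, including the case of a zero on a diagonal.

Stages 1, 3, 4 and 5 disappear. The proof needs no model domain, no duality, and no estimate of any length or angle.

One nodal-domain argument remains, as Lemma 3. It is a version of Radó's lemma on the boundary sign changes of a harmonic function [R]. Applying this argument to a difference of two potentials is Wang's idea [W, §4]. We prove the lemma in full, for an arbitrary pair of domains. Comparing a solution with a reflected copy of itself is in the spirit of Alexandrov [A].

Sections 2–4 contain the whole proof of Theorem 1. Section 5, which that proof does not use, gives an extension to multiple zeros and recovers Wang's disk bounds.

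## 2. A chart centered at a Pick zero

Let $\Omega\subset\mathbb{RP}^2$ be a properly convex domain and $K\subset\mathbb R^3$ an open convex cone over it. Let $\Sigma$ be the complete hyperbolic affine sphere asymptotic to $\partial K$ whose affine normal is the position vector. For a parametrization $r$ of $\Sigma$, the formula
$$r_{ij}=\Gamma_{ij}^k r_k+g_{ij}\,r$$
defines the Blaschke connection $\nabla$ and the Blaschke metric $g$. The cubic form $\nabla g$ is a nonzero constant multiple of the real part of the Pick differential. So the Pick zeros are the points where $\nabla g=0$.

We use two classical theorems, both also used in [W].

**Cheng–Yau theorem** ([CY1, CY2, G]; see [L, §§5, 7]). Every bounded convex domain $\Omega\subset\mathbb R^2$ has a unique *potential* $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ satisfying
$$u<0,\quad D^2u>0,\quad \det D^2u=u^{-4}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1}$$
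In any unimodular linear coordinates in which $K$ is the cone over such a set $\Omega\times\{1\}$, the sphere $\Sigma$ is parametrized by $r(x)=-(x,1)/u(x)$.

**Interior analyticity** [M]. Smooth solutions of a real-analytic elliptic equation are real analytic. In particular, $u$ is real analytic in $\Omega$.

The following normalization is that of [W, Lemma 2.1]. We obtain it without duality.

**Lemma 2.** *Let $p$ be a Pick zero of $\Omega$. There are unimodular coordinates such that, in the chart $x_3=1$, the domain $\Omega$ is bounded, $p=0$, and*
$$u(x)=-1+\tfrac12|x|^2+O(|x|^4). \tag{2}$$

*Proof.* Start in any chart in which $\Omega$ is bounded and $p=0$. By strict convexity,
$$u(0)+Du(0)\cdot x<u(x)\le0\qquad\text{for }x\in\overline\Omega\setminus\{0\}.$$
Hence the linear form $\lambda(x,x_3)=-u(0)x_3-Du(0)\cdot x$ is positive on $\overline\Omega\times\{1\}$, and the section $K\cap\{\lambda=1\}$ is bounded. Also $\lambda(r(x))=1+O(|x|^2)$.

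Choose new unimodular coordinates in which $\lambda$ is the third coordinate and $r(0)=(0,0,1)$. The new potential satisfies $-1/u=\lambda\circ r$, so $u(0)=-1$ and $Du(0)=0$. Then $\det D^2u(0)=1$ by (1), and a unimodular change of $(x_1,x_2)$ makes $D^2u(0)=I$.

Differentiating $ur=-(x,1)$ twice gives $ur_{ij}+u_ir_j+u_jr_i+u_{ij}r=0$. Therefore
$$g_{ij}=-\frac{u_{ij}}u,\qquad \Gamma_{ij}^k=-\frac{u_i\delta_j^k+u_j\delta_i^k}{u}. \tag{3}$$
At $0$ all $\Gamma_{ij}^k$ vanish, so $(\nabla_kg)_{ij}=\partial_kg_{ij}=u_{ijk}$ there. Since $0$ is a Pick zero, $D^3u(0)=0$. ∎

## 3. High-order contact forces many intersections

**Lemma 3.** *Let $\Omega\ne\Omega'$ be bounded convex domains in $\mathbb R^2$ containing $0$, with potentials $u$ and $v$. Suppose that $D^2u(0)=I$ and $u-v=O(|x|^k)$ for an integer $k\ge3$. Then $Z=\partial\Omega\cap\partial\Omega'$ has at least $2k$ connected components.*

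*Proof.* Put $G=\Omega\cap\Omega'$ and $w=u-v$ on $\overline G$. At each point of $\partial G$ at least one potential vanishes, so the zero set of $w$ on $\partial G$ is exactly $Z$. Some ray from $0$ leaves $\Omega$ and $\Omega'$ at different points, and $w\ne0$ at the nearer one. Thus $w\not\equiv0$.

*Step 1: the sign of $w$ alternates around $0$.* By analyticity, $w=H+O(|x|^{m+1})$, where $H\neq0$ is a homogeneous polynomial of degree $m\ge k$. Substitute $D^2u=D^2v+D^2w$ and $D^2v=I+O(|x|)$ into (1). This gives
$$\Delta H+O(|x|^{m-1})=\det D^2u-\det D^2v=u^{-4}-v^{-4}=O(|x|^m).$$
So $\Delta H=0$, and $H=c\rho^m\cos(m\theta-\theta_0)$ in polar coordinates. Consequently there are $2m$ short radial segments issuing from $0$, with $0$ itself omitted, on which $w$ is alternately positive and negative. Call them *arms*.

A *nodal domain* will mean a component of $\{x\in\overline G:w(x)\ne0\}$. Since $\overline G$ is convex, nodal domains are path connected and relatively open in $\overline G$.

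*Step 2: every nodal domain $U$ meets $\partial G$.* By symmetry, assume $w<0$ on $U$. Since $w=0$ on $\overline U\setminus U$, the minimum of $w$ over $\overline U$ is attained at some $x\in U$. If $x$ were in $G$, it would be a local minimum, so $D^2u\ge D^2v>0$ at $x$. Taking determinants would give $u^{-4}\ge v^{-4}$, contrary to $u(x)<v(x)<0$.

*Step 3: different arms lie in different nodal domains.* Suppose that two arms lie in one nodal domain, say a positive one. Join their outer ends by a path in that domain. Together with the two arms and $0$, this path forms a loop $\gamma$ in $\overline G$ on which $w\ge0$.

In a small disk about $0$, the loop consists of two radii, each traversed once. Its winding numbers about the two complementary sectors therefore differ by one. Each sector meets a negative arm. So $\gamma$ has nonzero winding number about some point $x$ with $w(x)<0$.

By Step 2, we can travel from $x$ to $\partial G$ within $\{w<0\}$, and then radially to infinity outside $\overline G$. This route avoids $\gamma$, so the winding number is zero, a contradiction.

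By Steps 2 and 3, there are $2m$ points of $\partial G$ lying in different nodal domains. They are not in $Z$, and they cut $\partial G$ into $2m$ arcs. Each arc contains a point of $Z$, since otherwise its ends would lie in the same nodal domain. Hence $Z$ has at least $2m\ge2k$ components. ∎

## 4. Proof of Theorem 1

We use one elementary fact:

> $(*)$ A closed segment $E$ meets the boundary of a convex domain $\Omega$ in a set with at most two components.

Indeed, $E\cap\partial\Omega$ is the interval $E\cap\overline\Omega$ with the subinterval $E\cap\Omega$ removed.

Suppose that a Pick zero lies in the closed triangle spanned by consecutive vertices $A,B,C$ of $P$. Work in the chart of Lemma 2, so that the zero is $0$. Put
$$\Lambda=[A,B]\cup[B,C],\qquad Z=\partial P\cap\partial(-P).$$

**$Z$ has at most eight components.** The set $\Lambda$ is connected and its convex hull contains $0$. So every line through $0$ meets $\Lambda$. If $x\in Z$, the line through $0$ and $x$ meets $\partial P$ exactly at $x$ and $-x$. One of these two points must therefore lie on $\Lambda$. Since $Z=-Z$, it follows that
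$$Z=Y\cup(-Y),\qquad\text{where }Y=\Lambda\cap\partial(-P). \tag{4}$$
By $(*)$, the set $Y$ has at most four components. So $Z$ has at most eight.

**$Z$ has at least ten components.** By (4), four segments cover $Z$. They cannot cover $\partial P$, because $n\ge5$. Hence $P\ne-P$.

The potential of $-P$ is $u(-x)$. By (2), the function $u(x)-u(-x)$ is $O(|x|^4)$. It is odd, so in fact
$$u(x)-u(-x)=O(|x|^5).$$
Lemma 3 with $k=5$ gives at least ten components.

This contradiction proves Theorem 1. ∎

## 5. Two supplements

### Multiple zeros

The same reflection gives further restrictions on zeros of higher multiplicity. Theorem 1 is the case $j=2$ of the next statement, which does not appear in [W].

**Proposition 4.** *Let $j\ge2$, and let $P$ be a convex projective polygon with more than $2j$ vertices. No Pick zero of multiplicity at least $2j-3$ lies in the closed convex hull of $j$ consecutive edges.*

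*Proof.* Suppose that one does, and use the chart of Lemma 2. Formula (3) gives
$$(\nabla_cg)_{ab}=-\frac{uu_{abc}+u_au_{bc}+u_bu_{ac}+u_cu_{ab}}{u^2}=-\frac{(u^2)_{abc}}{2u^2}.$$
By hypothesis this is $O(|x|^{2j-3})$, so $u^2=1-|x|^2+O(|x|^{2j})$. Thus $u(x)-u(-x)$ is $O(|x|^{2j})$. Being odd, it is $O(|x|^{2j+1})$.

Now repeat Section 4 with $\Lambda$ the union of the $j$ edges. By (4), $Z$ has at most $4j$ components and is covered by $2j$ segments. In particular, $P\ne-P$. Lemma 3 then gives at least $4j+2$ components, a contradiction. ∎

### Wang's disk bounds

The coordinates of Lemma 2 satisfy $r(0)=e_3$, $r_i(0)=e_i$ and $g(0)=I$. They are therefore unique up to rotation, and they are the normalized coordinates of [W]. For completeness we deduce Wang's other theorem from Lemma 3. The comparison square and the computation of its size are his. Counting intersections gives both inclusions at once.

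**Theorem 5** (Wang [W, Theorem 1.2]). *Let $\Omega$ be a properly convex domain, in the chart of Lemma 2 at a Pick zero, and put $a=2^{-1/4}$. Exactly one of the following holds:*

1. *$\Omega$ is a rotation of the square $(-a,a)^2$.*
2. *For some $\varepsilon>0$, we have $\{|x|\le a+\varepsilon\}\subset\Omega$ and $\overline\Omega\subset\{|x|<\sqrt2\,a-\varepsilon\}$.*

*Proof.* Equation (1) gives the scaling law $u_{s\Omega}(sx)=s^{2/3}u_\Omega(x)$. So there is exactly one $b>0$ for which the potential $v$ of $(-b,b)^2$ has $v(0)=-1$. The symmetries of the square and (1) then show that $v$ satisfies (2).

To find $b$, we use a classical duality theorem ([G]; see [L, §§5, 7]). The conormal map sends $r\in\Sigma$ to the covector that equals $1$ on $r$ and vanishes on $T_r\Sigma$. Its image is the affine sphere of the dual cone, with the same normalization.

At the center of our square the conormal is $(0,0,1)$. The dual cone lies over the square $|y_1|+|y_2|<1/b$, whose potential is therefore also $-1$ at $0$. This square has inradius $1/(\sqrt2\,b)$. Uniqueness of the size gives $b=1/(\sqrt2\,b)$, so $b=a$.

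Suppose that alternative 1 fails, and let $S$ be any rotation of $(-a,a)^2$. By Lemma 3 with $k=4$, the set $\partial\Omega\cap\partial S$ has at least eight components. By $(*)$, each closed side $E$ of $S$ contributes exactly two, and no point of this set lies on two sides.

The side $E$ must meet $\Omega$, since otherwise $E\cap\partial\Omega=E\cap\overline\Omega$ would be connected. So $E$ contains both ends of the chord that its line cuts from $\overline\Omega$, and neither end is a vertex of $S$. Thus every side of $S$ meets $\Omega$, and every vertex of $S$ lies outside $\overline\Omega$.

Now rotate $S$. Its vertices sweep out the circle $|x|=\sqrt2\,a$, so $\overline\Omega$ lies strictly inside that circle. If some $x\notin\Omega$ had $|x|\le a$, there would be a unit vector $e$ with $e\cdot y<e\cdot x\le a$ for all $y\in\Omega$. A side on the line $e\cdot y=a$ would then miss $\Omega$. Hence $\{|x|\le a\}\subset\Omega$. Compactness supplies $\varepsilon$, so alternative 2 holds.

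The alternatives are exclusive because the open square does not contain the closed disk of radius $a$. ∎
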